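# A short proof of the nonemptiness criterion for basic affine Deligne–Lusztig varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim conjectured an explicit criterion for a basic affine Deligne–Lusztig variety at Iwahori level to be nonempty, and proved it up to finitely many exceptions. Schremmer later proved it in full. Both proofs rest on the $P$-alcove theorem of Görtz, He and Nie. We prove the full criterion directly from standard Bruhat–Tits theory, Kottwitz's description of basic classes, Lang's theorem and linear algebra. The main step shows that nonemptiness is equivalent to the solvability of one system of linear inequalities on the apartment.

## 1. Introduction

### 1.1. Background

Affine Deligne–Lusztig varieties were introduced by Rapoport and serve to describe the points of Shimura varieties in characteristic $p$; see [Ra]. In the affine Grassmannian, Mazur's inequality and the Kottwitz invariant decide whether they are nonempty. In the affine flag variety the answer is more delicate.

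Let $F$ be a nonarchimedean local field, $\breve F$ the completion of its maximal unramified extension, and $\sigma$ the Frobenius. Let $G$ be a quasi-split adjoint group over $F$, and put $\breve G=G(\breve F)$. Fix a $\sigma$-stable Iwahori subgroup $I$. For $b\in\breve G$ and $x$ in the Iwahori–Weyl group $\widetilde W$, set
$$X_x(b)=\{gI\in \breve G/I : g^{-1}b\sigma(g)\in I\dot xI\}.$$
This set is empty unless the Kottwitz invariants $\kappa_G(b)$ and $\kappa_G(x)$ agree.

### 1.2. The basic case at Iwahori level

Let $b$ be basic. Following work of Reuman [Re], Görtz, Haines, Kottwitz and Reuman [GHKR] found obstructions to nonemptiness coming from Levi subgroups. Görtz, He and Nie [GHN, Theorem A] proved that there are no others. Their proof uses Deligne–Lusztig reduction and the theory of minimal length elements [HN14]. They also deduced an explicit criterion for $x$ in the shrunken Weyl chambers [GHN, Theorem B].

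Lim proposed an explicit criterion for general $x$ [Lim, Conjecture 1.2]. The main theorem of that paper [Lim, Theorem 1.3] proves sufficiency for all $x$ and necessity for all but finitely many $x$. It also proves necessity for:

- elements in exactly one critical strip;
- translations, and elements $vt^\mu$ with $\mu$ dominant;
- a family of elements in type $A_n$.

Schremmer [Sch24, Proposition 5] proved the whole conjecture. He takes sufficiency from [GHN, Theorem A]. For necessity he compares the Newton strata of $I\dot xI$ with those of a double coset in a Levi subgroup, by a second Deligne–Lusztig induction based on [HN14] and [HN15]. He then applies [GHN19, Proposition 5.6].

### 1.3. Main theorem

We give a new proof of the whole conjecture, and hence of every part of [Lim, Theorem 1.3]. Let $\mathbb S\subset\widetilde{\mathbb S}$ be the sets of finite and affine simple reflections. The element $\eta_\sigma(x)$ and the subset $W_x$ of the finite Weyl group are recalled in §2, as are the two support functions.

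**Theorem 1.1** (Lim, Schremmer). *Let $x\in\widetilde W$, and let $b$ be basic with $\kappa_G(b)=\kappa_G(x)$. Consider the condition*
$$\operatorname{supp}_\sigma\big(\sigma^{-1}(r)\,\eta_\sigma(x)\,r^{-1}\big)=\mathbb S\quad\text{for all } r\in W_x. \tag{$*$}$$

1. *If $(*)$ holds, then $X_x(b)\neq\emptyset$.*
2. *If $X_x(b)\ne\emptyset$ and $\widetilde{\operatorname{supp}}_\sigma(x)=\widetilde{\mathbb S}$, then $(*)$ holds.*

The proof uses none of the results in §1.2. It involves no Deligne–Lusztig reduction, minimal length elements, Hodge–Newton decomposition or case analysis. The facts we quote are listed in §2.4.

### 1.4. New ideas and sketch of proof

Let $V$ be the apartment and $\mathbf a$ the base alcove. Let $D_x$ be the set of roots $\alpha$ such that some wall $\alpha=k$ is crossed in the increasing direction on the way from $\mathbf a$ to $x\mathbf a$. Put
$$C_x=\sum_{\alpha\in D_x}\mathbb R_{\ge0}\,\alpha^\vee .$$

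**Theorem 1.2.** *Let $x$ and $b$ be as in Theorem 1.1. Then $X_x(b)\neq\emptyset$ if and only if $z-x\sigma(z)\in C_x$ for some $z\in V$.*

An element $h\in\breve G$ is basic exactly when $h\sigma$ fixes a point of the building. Retracting to $V$, we find that $X_x(b)$ is nonempty exactly when, for some $z$, a suitable chain of reflections leads from $x\sigma(z)$ back to $z$. Each reflection adds a positive multiple of a coroot $\alpha^\vee$ with $\alpha\in D_x$. This gives one direction of Theorem 1.2.

The new step is the converse. An expression of $z-x\sigma(z)$ as a positive combination of these coroots gives a polygonal path from $x\sigma(z)$ to $z$. If the path has as few segments as possible, it can be translated so that each segment is bisected by the corresponding wall. It is then a chain of reflections.

Theorem 1.1 follows by convex duality. The vectors that can obstruct the linear system of Theorem 1.2 turn out to be the ones that witness a failure of $(*)$.

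Several ingredients are well known.

- The study of $h\sigma$ as an isometry of the building appears in [CN]; see also [GHN19, §5].
- Lemma 3.2 is the usual folding rule for galleries (cf. [GL], [PRS]), applied to points instead of alcoves. Folded galleries were used for affine Deligne–Lusztig varieties in [Re] and [MST].
- Minimizing the number of segments is the standard argument for Carathéodory's theorem on cones.
- Lemma 3.5 is a version for vectors of the dictionary in [Lim, Lemmas 3.9 and 3.11].

We are not aware of an earlier appearance of Theorem 1.2 or of the translation argument.

### 1.5. Organization

§2 fixes notation and states the standard facts we use. §3 proves both theorems. §4 deduces the versions of the criterion for elements in few critical strips and for $(J,w)_\sigma$-alcoves.

## 2. Basics on alcoves and the building

### 2.1. The Iwahori–Weyl group

Let $\mathcal B$ be the Bruhat–Tits building of $G$ over $\breve F$. Let $V$ be the apartment of a maximal $\breve F$-split torus defined over $F$, containing the open alcove $\mathbf a$ fixed by $I$. Since $G$ is quasi-split, we may take a $\sigma$-fixed special vertex of $\mathbf a$ as the origin of $V$.

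There is a reduced root system $\Phi\subset V^*$, spanning $V^*$, such that the walls of $V$ are the zero sets of the *affine roots* $\alpha-k$, with $\alpha\in\Phi$ and $k\in\mathbb Z$. Its roots are positive multiples of relative roots of $G$ over $\breve F$; it is called $\Sigma$ in [GHN] and [Lim]. Let $\Phi^+$ be the set of roots that are positive on $\mathbf a$.

Write $(W_0,\mathbb S)$ and $(W_a,\widetilde{\mathbb S})$ for the finite and affine Weyl groups. Then $\widetilde W=W_a\rtimes\Omega$, where $\Omega$ is the stabilizer of $\mathbf a$. We write $t^\mu\in\widetilde W$ for the translation by $\mu$. For $s\in\widetilde{\mathbb S}$, let $a_s$ be the affine root that vanishes on the wall of $s$ and is positive on $\mathbf a$.

The Frobenius acts linearly on $V$ and preserves $\Phi^+$. Fix an inner product $(\,,)$ on $V$ invariant under $W_0$ and $\sigma$. For each root $\alpha$, the linear form $(\alpha^\vee,\cdot)$ is a positive multiple of $\alpha$.

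For $w\in W_0$, let $\operatorname{supp}_\sigma(w)$ be the smallest $\sigma$-stable $J\subset\mathbb S$ such that $w$ lies in the subgroup $W_J$ generated by $J$. For $x\in\widetilde W$, fix a reduced expression
$$x=s_1\cdots s_n\,\omega,\qquad s_j\in\widetilde{\mathbb S},\quad\omega\in\Omega.$$
Then $\widetilde{\operatorname{supp}}_\sigma(x)$ is the smallest subset of $\widetilde{\mathbb S}$ that contains every $s_j$ and is stable under $s\mapsto\omega\sigma(s)\omega^{-1}$.

### 2.2. Positions of alcoves

For $\alpha\in\Phi$, let $k(\alpha,x)$ be the integer $k$ such that $k<\alpha<k+1$ on $x\mathbf a$. Thus $k(-\alpha,x)=-1-k(\alpha,x)$, and $k(\alpha,1)\in\{0,-1\}$. One says that $x$ lies in the *critical strip* of $\alpha$ if $k(\alpha,x)=k(\alpha,1)$. In this notation,
$$D_x=\{\alpha\in\Phi: k(\alpha,x)>k(\alpha,1)\}.$$

Write $x=v_xt^{\mu_x}w_x$, where $v_x,w_x\in W_0$ and $v_x^{-1}x\mathbf a$ lies in the dominant chamber. Following [Lim], define
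$$\eta_\sigma(x)=\sigma^{-1}(w_x)v_x,\qquad \Phi_x=\{\alpha\in\Phi^+:k(v_x\alpha,x)=k(v_x\alpha,1)\},$$
$$W_x=\{r\in W_0: r(\Phi^+\setminus\Phi_x)\subset\Phi^+\}.$$
The elements $v_xr^{-1}$ with $r\in W_x$ are the length positive elements of [Sch22].

For $\alpha\in\Phi^+$ we have $k(v_x\alpha,x)\ge0\ge k(v_x\alpha,1)$. For $\alpha\in-\Phi^+$ we have $k(v_x\alpha,x)\le-1\le k(v_x\alpha,1)$. Hence
$$D_x=v_x(\Phi^+\setminus\Phi_x). \tag{2.1}$$

### 2.3. The walls between $\mathbf a$ and $x\mathbf a$

Put $y_j=s_1\cdots s_j$ and $a_j=a_{s_j}\circ y_j^{-1}$. Let $\alpha_j\in\Phi$ be the linear part of $a_j$. The reflection in the wall $a_j=0$ is
$$\rho_j=y_js_jy_j^{-1}=y_{j-1}y_j^{-1},\qquad \rho_j(z)=z-a_j(z)\,\alpha_j^\vee. \tag{2.2}$$

The gallery $\mathbf a=y_0\mathbf a,\dots,y_n\mathbf a=x\mathbf a$ is minimal, and its $j$-th step passes from $a_j<0$ to $a_j>0$. So $a_1,\dots,a_n$ are exactly the affine roots that are negative on $\mathbf a$ and positive on $x\mathbf a$. Therefore
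$$D_x=\{\alpha_1,\dots,\alpha_n\}, \tag{2.3}$$
where the list may contain repetitions.

### 2.4. Standard facts

The first three facts belong to Bruhat–Tits theory; see [BT, I, §2 and II, §5.2] and [HR].

**(F1)** The group $\breve G\rtimes\langle\sigma\rangle$ acts on $\mathcal B$, and a representative $\dot y$ of $y\in\widetilde W$ acts on $V$ as $y$. The group $I$ fixes $\bar{\mathbf a}$ pointwise. Every $I$-orbit in $\mathcal B$ meets $V$ in exactly one point.

**(F2)** Representatives of elements of $\Omega$ normalize $I$. For $s\in\widetilde{\mathbb S}$ and $y\in W_a$,
$$I\dot sI\dot yI=\begin{cases}I\dot s\dot yI&\text{if } a_s>0\text{ on }y\mathbf a,\\ I\dot s\dot yI\cup I\dot yI&\text{if } a_s<0\text{ on }y\mathbf a.\end{cases}$$

**(F3)** The set $\breve G_1=\bigcup_{y\in W_a}I\dot yI$ is a $\sigma$-stable normal subgroup of $\breve G$ on which $\kappa_G$ vanishes. Every $\breve G_1$-orbit in $\mathcal B$ meets $\bar{\mathbf a}$ in exactly one point. The stabilizer in $\breve G_1$ of a point $z$ is the parahoric subgroup $P_z$.

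**(F4)** For $\omega\in\Omega$, the element $\dot\omega$ is basic. Two basic elements with the same Kottwitz invariant are $\sigma$-conjugate. See [Ko85, §5], and [Ko14] for arbitrary local fields.

**(F5)** If $\omega\in\Omega$ and $\omega\sigma$ fixes $z\in\bar{\mathbf a}$, then every element of $P_z\dot\omega$ equals $g^{-1}\dot\omega\sigma(g)$ for some $g\in P_z$.

Fact (F5) is Lang's theorem for smooth $\mathcal O_F$-group schemes with connected fibres [Gr]. It is applied to the parahoric group scheme at $z$ of the inner form of $G$ whose Frobenius is $\operatorname{Int}(\dot\omega)\circ\sigma$.

We also use Farkas' lemma in the following form. If a finitely generated convex cone $K\subset V$ is not all of $V$, then some $\lambda\ne0$ satisfies $(u,\lambda)\ge0$ for all $u\in K$.

## 3. Proof of the main theorems

Fix $x=s_1\cdots s_n\omega$ and a basic $b$ with $\kappa_G(b)=\kappa_G(x)$. By (F4) we may assume $b=\dot\omega$.

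Let $\theta=x\sigma$, an affine isometry of $V$. Let $\theta_0$ be its linear part, and let $U$ be the space of vectors fixed by $\theta_0$. Since $\theta_0$ is orthogonal,
$$(1-\theta_0)V=U^\perp. \tag{3.1}$$
Let $e$ be the barycenter of $\mathbf a$. It is fixed by $\omega\sigma$.

### 3.1. Fixed points and chains of reflections

**Lemma 3.1.** *We have $X_x(b)\neq\emptyset$ if and only if $z\in I\dot xI\cdot\sigma(z)$ for some $z\in V$.*

*Proof.* Suppose that $h=g^{-1}\dot\omega\sigma(g)$ lies in $I\dot xI$. Then $h\sigma$ fixes $g^{-1}e$. By (F1), after multiplying $g$ on the right by an element of $I$, we may assume that $z=g^{-1}e$ lies in $V$. Then $z=h\cdot\sigma(z)$.

Conversely, suppose that $h\in I\dot xI$ and that $h\sigma$ fixes a point. We must show that $h$ is $\sigma$-conjugate to $\dot\omega$. The coset $\breve G_1\dot\omega$ contains $h$ and is stable under $\sigma$-conjugation by $\breve G_1$. So by (F3), $h$ is $\sigma$-conjugate to an element $h_1\dot\omega$, with $h_1\in\breve G_1$, such that $h_1\dot\omega\sigma$ fixes a point $z\in\bar{\mathbf a}$.

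The points $z$ and $\omega\sigma(z)$ of $\bar{\mathbf a}$ then lie in one $\breve G_1$-orbit, so they are equal. Thus $h_1\in P_z$, and (F5) applies. ∎

Call a sequence $z_n,\dots,z_0$ in $V$ a *chain* from $z_n$ to $z_0$ if, for each $j=1,\dots,n$, one of the following holds:

- $z_{j-1}=z_j$;
- $a_j(z_j)<0$ and $z_{j-1}=\rho_j(z_j)$.

**Lemma 3.2.** *Let $z,z'\in V$. Then $z'\in I\dot xI\cdot\sigma(z)$ if and only if there is a chain from $\theta(z)$ to $z'$.*

*Proof.* Let $u\in V$ and $s\in\widetilde{\mathbb S}$. Choose $y\in W_a$ with $u\in y\bar{\mathbf a}$. If $a_s(u)=0$, choose it so that $a_s>0$ on $y\mathbf a$. Apply both sides of (F2) to the point $y^{-1}u$, which $I$ fixes. This gives
$$I\dot sI\cdot u=\begin{cases}I\cdot su&\text{if }a_s(u)\ge0,\\ I\cdot su\ \cup\ I\cdot u&\text{if }a_s(u)<0.\end{cases}$$

By (F2) we also have $I\dot xI=I\dot s_1I\cdots I\dot s_nI\,\dot\omega$. Apply the displayed rule $n$ times and use (F1). We find that $z'\in I\dot xI\cdot\sigma(z)$ if and only if there are points $u_n=\omega\sigma(z),\,u_{n-1},\dots,u_0=z'$ of $V$ such that, for each $j$,
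$$u_{j-1}=s_ju_j,\qquad\text{or}\qquad a_{s_j}(u_j)<0\ \text{ and }\ u_{j-1}=u_j .$$

Substitute $z_j=y_ju_j$. Then $z_n=\theta(z)$, $z_0=z'$ and $a_j(z_j)=a_{s_j}(u_j)$. Since $y_{j-1}s_j=y_j$ and $y_{j-1}y_j^{-1}=\rho_j$, the two alternatives become those in the definition of a chain. ∎

### 3.2. The linear criterion

*Proof of Theorem 1.2.* By Lemmas 3.1 and 3.2, $X_x(b)$ is nonempty if and only if there is a chain from $\theta(z)$ to $z$ for some $z\in V$.

In any chain, $z_{j-1}-z_j\in\mathbb R_{\ge0}\alpha_j^\vee$ by (2.2). Summing over $j$ and using (2.3), we see that a chain from $\theta(z)$ to $z$ gives $z-\theta(z)\in C_x$.

Conversely, suppose that the system
$$z-\theta(z)=\sum_{j=1}^nc_j\alpha_j^\vee,\qquad z\in V,\quad c_1,\dots,c_n\ge0 \tag{3.2}$$
has a solution. Choose a solution $(z,c)$ for which $N=\{j:c_j>0\}$ is as small as possible.

*Step 1: the linear forms $\alpha_j|_U$, indexed by $j\in N$, are linearly independent.* Suppose not. Then some nontrivial combination $\sum_{j\in N}m_j\alpha_j^\vee$ lies in $U^\perp$. By (3.1) it equals $(1-\theta_0)u$ for some $u\in V$. Changing signs if necessary, we may assume that some $m_j$ is positive. Put $m_j=0$ for $j\notin N$, and let
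$$\tau=\min\{c_j/m_j: m_j>0\}.$$
Then $(z-\tau u,\ c-\tau m)$ solves (3.2) with a smaller set $N$, a contradiction.

*Step 2: translation.* For $0\le j\le n$, put
$$z_j=\theta(z)+\sum_{i>j}c_i\alpha_i^\vee .$$
Then $z_n=\theta(z)$ and $z_0=z$. By Step 1 there is $\lambda\in U$ such that
$$a_j(z_j+\lambda)=-c_j\qquad\text{for all }j\in N.$$
For $j\in N$ this value is negative, and (2.2) gives
$$\rho_j(z_j+\lambda)=z_j+\lambda+c_j\alpha_j^\vee=z_{j-1}+\lambda .$$
For $j\notin N$ we have $z_{j-1}=z_j$. So the points $z_j+\lambda$ form a chain from $\theta(z)+\lambda$ to $z+\lambda$. Since $\lambda\in U$, its starting point is $\theta(z+\lambda)$. Hence $X_x(b)\ne\emptyset$. ∎

### 3.3. The dual criterion

**Definition 3.3.** An *obstruction* for $x$ is a nonzero vector $\lambda\in U$ such that $\langle\alpha,\lambda\rangle\ge0$ for all $\alpha\in D_x$.

**Proposition 3.4.**

1. *If $x$ has no obstruction, then $X_x(b)\neq\emptyset$.*
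2. *Suppose that $X_x(b)\ne\emptyset$ and that $\lambda$ is an obstruction. Then every root in $D_x$ vanishes on $\lambda$, and $\widetilde{\operatorname{supp}}_\sigma(x)\neq\widetilde{\mathbb S}$.*

*Proof.* (1) A nonzero vector that pairs nonnegatively with the cone $C_x+U^\perp$ is an obstruction. So $C_x+U^\perp=V$ by Farkas' lemma. By (3.1) we can write $-\theta(0)=\gamma-(1-\theta_0)z$ with $\gamma\in C_x$ and $z\in V$. Then $z-\theta(z)=\gamma$, and Theorem 1.2 applies.

(2) Put $d_j=a_j(y_je)=a_{s_j}(e)$, which is positive. By (2.2),
$$\theta(e)-e=y_ne-e=\sum_j(y_je-y_{j-1}e)=\sum_jd_j\alpha_j^\vee .$$
By Theorem 1.2, the system (3.2) has a solution $(z,c)$. Adding the two equations gives
$$(1-\theta_0)(z-e)=\sum_j(c_j+d_j)\,\alpha_j^\vee .$$
The left side is orthogonal to $\lambda$. On the right, $c_j+d_j>0$ and $(\alpha_j^\vee,\lambda)\ge0$ for every $j$. Hence $\langle\alpha_j,\lambda\rangle=0$ for every $j$.

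Let $H$ be the group of affine isometries of $V$ whose linear part fixes $\lambda$. We have just shown that $H$ contains every $\rho_j$. It therefore contains $y_j=\rho_j\cdots\rho_1$ and $s_j=y_{j-1}^{-1}y_j$. It contains $\theta$, and hence $\omega\sigma=y_n^{-1}\theta$. It follows that $\widetilde{\operatorname{supp}}_\sigma(x)\subset H$. But $\mathbb S\not\subset H$, because $\lambda\neq0$ and the simple roots span $V^*$. ∎

### 3.4. The set $W_x$

**Lemma 3.5.** *Condition $(*)$ holds if and only if $x$ has no obstruction.*

*Proof.* For $r\in W_0$, put $w=v_xr^{-1}$ and $\eta_r=\sigma^{-1}(r)\eta_\sigma(x)r^{-1}$. By (2.1),
$$r\in W_x\iff D_x\subset w\Phi^+. \tag{3.3}$$
Since $\theta_0=v_xw_x\circ\sigma$, we have the equality of linear maps
$$w^{-1}\theta_0w=rw_x\circ\sigma\circ v_xr^{-1}=\sigma\circ\eta_r. \tag{3.4}$$

Suppose that $r\in W_x$ and that $J=\operatorname{supp}_\sigma(\eta_r)$ is not $\mathbb S$. Let $\mu$ be the sum of the fundamental coweights indexed by $\mathbb S\setminus J$. It is nonzero, dominant, and fixed by both $\sigma$ and $\eta_r$. By (3.3) and (3.4), $w\mu$ is an obstruction.

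Conversely, let $\lambda$ be an obstruction. Pick $\xi\in V$ on which all roots of $v_x\Phi^+$ are positive. By (2.1), these include the roots of $D_x$. For all small $\varepsilon>0$, the vectors $\lambda+\varepsilon\xi$ lie in one open Weyl chamber. Let $w\Phi^+$ be the set of roots that are positive on this chamber. Then $D_x\subset w\Phi^+$, so $r=w^{-1}v_x$ belongs to $W_x$. Letting $\varepsilon\to0$ shows that $\mu=w^{-1}\lambda$ is dominant.

By (3.4), $\eta_r\mu=\sigma^{-1}\mu$. This vector is dominant and $W_0$-conjugate to $\mu$, so it equals $\mu$. Thus both $\eta_r$ and $\sigma$ fix $\mu$. The stabilizer of $\mu$ in $W_0$ is $W_J$, where $J=\{s\in\mathbb S:s\mu=\mu\}$. This set is $\sigma$-stable, and it is proper because $\mu\neq0$. Hence $\operatorname{supp}_\sigma(\eta_r)\subset J\neq\mathbb S$. ∎

*Proof of Theorem 1.1.* If $(*)$ holds, then $x$ has no obstruction by Lemma 3.5, so $X_x(b)\neq\emptyset$ by Proposition 3.4(1). If $X_x(b)\neq\emptyset$ and $\widetilde{\operatorname{supp}}_\sigma(x)=\widetilde{\mathbb S}$, then $x$ has no obstruction by Proposition 3.4(2), so $(*)$ holds by Lemma 3.5. ∎

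## 4. Some applications

We keep the notation of §3 and assume in addition that $G$ is simple over $F$. Then $\sigma$ permutes the irreducible components of $\Phi$ transitively.

### 4.1. Few critical strips

**Corollary 4.1.** *If $x$ lies in fewer than $\dim V$ critical strips, then $X_x(b)\neq\emptyset$ if and only if $(*)$ holds.*

*Proof.* One direction is Theorem 1.1(1). For the other, suppose that $X_x(b)\neq\emptyset$ and that $(*)$ fails. Then $x$ has an obstruction $\lambda$. Let $R$ be the set of roots that do not vanish on $\lambda$. For $\alpha\in R$, Proposition 3.4(2) shows that neither $\alpha$ nor $-\alpha$ lies in $D_x$. So $x$ lies in the critical strip of $\alpha$.

The span of $R$ is stable under the reflection in any root $\beta$: either $\beta\in R$, or that reflection fixes $\lambda$ and permutes $R$. The span is also stable under $\theta_0$, and hence under $\sigma$. Since it is nonzero and $G$ is simple, it equals $V^*$. Thus $x$ lies in at least $\dim V$ critical strips, a contradiction. ∎

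For $x$ in no critical strip we have $W_x=\{1\}$, and we recover [GHN, Theorem B]. For $x$ in exactly one strip and $\dim V\ge2$, we recover [Lim, Theorem 4.1(2)]. The restriction on the rank is needed there, as $x=b=1$ in $\mathrm{PGL}_2$ shows.

### 4.2. $(J,w)_\sigma$-alcoves

Let $J\subset\mathbb S$ be $\sigma$-stable, with root subsystem $\Phi_J$, and let $w\in W_0$. Recall from [GHN] and [Lim] that $x$ is a *$(J,w)_\sigma$-alcove* if:

1. the linear part of $w^{-1}x\sigma(w)$ lies in $W_J$; and
2. $k(\alpha,x)\ge k(\alpha,1)$ for all $\alpha\in w(\Phi^+\setminus\Phi_J)$.

The next statement is the form of the criterion in [Sch24, Proposition 5]. It contains [Lim, Theorem 1.6], without the assumption on the length of $x$.

**Corollary 4.2.** *We have $X_x(b)=\emptyset$ if and only if $\widetilde{\operatorname{supp}}_\sigma(x)=\widetilde{\mathbb S}$ and $x$ is a $(J,w)_\sigma$-alcove for some $w$ and some $J\neq\mathbb S$. The condition on the support fails for only finitely many $x$.*

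*Proof.* Suppose first that $K=\widetilde{\operatorname{supp}}_\sigma(x)$ is proper. Since $\omega\sigma$ permutes the components of the affine Dynkin diagram transitively, $K$ omits a vertex of each. So $K$ generates a finite group $W_K$. As $\Omega$ is finite, there are only finitely many such $x$. The map $\theta$ permutes the finite set $W_Ke$ and so fixes its barycenter. Hence $X_x(b)\neq\emptyset$ by Theorem 1.2.

Now suppose that $K=\widetilde{\mathbb S}$. By Proposition 3.4, $X_x(b)$ is empty exactly when $x$ has an obstruction. The proof of Lemma 3.5 shows that every obstruction has the form $w\mu$, with $w\in W_0$ and with $\mu$ nonzero, dominant and $\sigma$-fixed. The stabilizers of such $\mu$ are exactly the groups $W_J$ with $J$ proper and $\sigma$-stable.

For such $\mu$ and $J$, condition (1) says that $w\mu\in U$. Condition (2) says that no root of $D_x$ is negative on $w\mu$. So $w\mu$ is an obstruction if and only if $x$ is a $(J,w)_\sigma$-alcove. ∎
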